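\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}
\title[The Dixit--Maji identity in arbitrary depth]{The Dixit--Maji $q$-series identity in arbitrary depth, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-parameter generalization, due to Dixit and Maji, of an identity of Ramanujan is extended to $k$-fold nested sums with $4k+1$ free parameters, in both infinite and finite form. The earlier extensions of their identity lie in the case $k=1$. A converse is also proved. Under a nondegeneracy condition, an identity of this type with first-order weights admits at most three parameters per summation, and the only ones admitting three are ours and its ordinary hypergeometric analogue. As applications we obtain a weighted partition identity with arbitrarily many parameters and a short proof of Hirose's duality for iterated $q$-integrals, which was recently established by Seki. We also answer a question of Dixit and Maji on a two-variable generalization of Ramanujan's $\sigma(q)$.
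\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Near the end of his second notebook, Ramanujan recorded the identity \cite[p.~263, Entry 3]{berndt}
\begin{equation}\label{ram}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-q^n)(b)_n}=\sum_{n=1}^{\infty}\frac{a^n-b^n}{1-q^n}\qquad(|a|,|b|<1).
\end{equation}
Unless stated otherwise, we take $0<|q|<1$. We write
\begin{equation*}
(A)_n:=\prod_{i=0}^{n-1}(1-Aq^i),\qquad (A_1,\dots,A_r)_n:=(A_1)_n\cdots(A_r)_n\qquad(0\le n\le\infty),
\end{equation*}
and we read $(b/a)_na^n$ as a polynomial in $a$ and $b$.

The main theorem of Dixit and Maji \cite[Theorem 2.1]{dm} inserts a third parameter into \eqref{ram}:
\begin{equation}\label{dm}
\sum_{n=1}^{\infty}\frac{(b/a)_na^n}{(1-cq^n)(b)_n}=\sum_{m=0}^{\infty}\frac{(b/c)_mc^m}{(b)_m}\left(\frac{aq^m}{1-aq^m}-\frac{bq^m}{1-bq^m}\right).
\end{equation}
From it they deduced many weighted partition identities, and also Andrews' formula for the smallest parts function $\mathrm{spt}(n)$. Identity \eqref{dm} is a symmetry. Indeed, put
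\begin{equation}\label{S}
S(a,b,c):=\sum_{n=0}^{\infty}\frac{(b/a)_na^n}{(1-cq^n)(b)_n}.
\end{equation}
The two sides of \eqref{dm} are $\frac{a-b}{1-b}$ times $S(a,bq,cq)$ and $S(cq,bq,a)$, so \eqref{dm} says that $S(a,b,c)=S(c,b,a)$.

This result has been extended several times. Dixit, Eyyunni, Maji and Sood \cite{dems} found a finite analogue. Bhoria, Eyyunni and Maji \cite{bem} added a fourth parameter, and Dixit and Patel \cite{dp} gave the finite analogue of that identity. Agarwal \cite{agarwal} added a fifth parameter to both. His two theorems are equivalent to the full ${}_3\phi_2$ transformation \cite[(III.9)]{gr} and to Sears' ${}_4\phi_3$ transformation \cite[(III.15)]{gr}, so no further parameter can be gained by specializing these formulas.

Similar symmetries are known for nested sums in the theory of multiple zeta values, where they are called dualities. Those of Bradley \cite{bradley} and Yamamoto \cite{yamamoto} led Hirose \cite{hirose} to conjecture a duality for iterated $q$-integrals, which Seki \cite{seki} has proved. In these results the number of summations is arbitrary, but the number of continuous parameters is bounded. For dualities with parameters at $q=1$ see \cite{igarashi}, \cite{kawashima}, and for multiple Sears transformations of a different kind, attached to root systems, see \cite{kajihara}.

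In this paper we prove an identity in which the number of summations is arbitrary and every summation has four free parameters of its own. It contains both Agarwal's theorems and Seki's. We then determine how far an identity of this type can be generalized. Our proof of the identity uses the connector method of Seki and Yamamoto \cite{sy}, and the converse is in the spirit of Leonard's theorem \cite{leonard} on orthogonal polynomials.

We use the following notation for partitions.
\begin{itemize}
\item $\mathcal P(n)$ is the set of partitions of $n$, and $\mathcal D(n)$ the subset with distinct parts.
\item $s(\pi)$, $l(\pi)$ and $\#(\pi)$ are the smallest part, the largest part and the number of parts of $\pi$.
\item $\chi_i(\pi)$ is $1$ if $i$ is a part of $\pi$, and $0$ otherwise.
\end{itemize}

\section{Main results}\label{main}
Fix $b\in\mathbb C$ and $N\in\{0,1,2,\dots\}\cup\{\infty\}$, with the convention $q^{\infty}=0$. For $\lambda=(a,c,e,t)\in\mathbb C^4$, put $\lambda^*:=(c,a,e,t)$. For integers $0\le m\le n\le N$, put
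\begin{equation}\label{K}
K_\lambda(m,n):=\frac{(t)_{n-m}}{(q)_{n-m}}\,\frac{(ctq^n,\,atq^{N-m})_\infty}{(cq^m,\,aq^{N-n})_\infty}\prod_{i=m}^{n-1}\left(a-eq^i+bcq^{2i}\right).
\end{equation}
Define
\begin{equation}\label{Z}
Z_N(\lambda_1,\dots,\lambda_k):=\sum_{0=n_0\le n_1\le\dots\le n_k\le N}\frac{(q)_N}{(q)_{N-n_k}(b)_{n_k}}\prod_{j=1}^{k}K_{\lambda_j}(n_{j-1},n_j).
\end{equation}
Our extension of \eqref{dm} is the following.

\begin{theorem}\label{thmmain}
Let $k\ge1$ and $\lambda_j=(a_j,c_j,e_j,t_j)\in\mathbb C^4$ for $1\le j\le k$. Suppose that none of $b,a_j,c_j$ lies in $\{1,q^{-1},q^{-2},\dots\}$. If $N=\infty$, suppose also that $|a_j|<1$ and $|c_j|<1$ for all $j$. Then
\begin{equation}\label{eqmain}
Z_N(\lambda_1,\dots,\lambda_k)=Z_N(\lambda_k^*,\dots,\lambda_1^*).
\end{equation}
\end{theorem}

No relation is imposed among the $4k+1$ parameters. For $k=1$, write $a-eX+bcX^2=a(1-xX)(1-yX)$, so that $axy=bc$. Then \eqref{eqmain} reads
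\begin{equation*}
\sum_{n=0}^{N}\frac{(q)_N(t,x,y)_n(a)_{N-n}\,a^n}{(q)_{N-n}(q,b,ct)_n(at)_N}
=\sum_{n=0}^{N}\frac{(q)_N(t,b/x,b/y)_n(c)_{N-n}\,c^n}{(q)_{N-n}(q,b,at)_n(ct)_N}.
\end{equation*}
This is Sears' transformation, and after a change of variables it is Agarwal's identity. For $k\ge2$ the theorem appears to be new.

When $t=q$, the weight \eqref{K} is simply
\begin{equation}\label{Kq}
K_\lambda(m,n)=\frac{\prod_{i=m}^{n-1}(a-eq^i+bcq^{2i})}{\prod_{i=m}^{n}(1-cq^i)(1-aq^{N-i})}.
\end{equation}
A further specialization gives the direct $k$-fold analogue of $S(a,b,c)=S(c,b,a)$. In the next two corollaries, $b\notin\{1,q^{-1},\dots\}$.

\begin{corollary}\label{cordm}
For $|a_j|,|c_j|<1$, the series
\begin{equation*}
\sum_{0=n_0\le n_1\le\dots\le n_k}\frac1{(b)_{n_k}}\prod_{j=1}^k\frac{(bq^{n_{j-1}}/a_j)_{n_j-n_{j-1}}\,a_j^{n_j-n_{j-1}}}{1-c_jq^{n_j}}
\end{equation*}
is unchanged when $(a_1,\dots,a_k;c_1,\dots,c_k)$ is replaced by $(c_k,\dots,c_1;a_k,\dots,a_1)$.
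\end{corollary}

Ramanujan's identity becomes a formula for a multiple Lambert series. Multiplying the case $k=1$ below by $a_1-b$ gives \eqref{ram}.

\begin{corollary}\label{corram}
For $|a_j|<1$,
\begin{align*}
&\sum_{1=n_0\le n_1\le\dots\le n_k}\frac1{(b)_{n_k}}\prod_{j=1}^k\frac{(bq^{n_{j-1}}/a_j)_{n_j-n_{j-1}}\,a_j^{n_j-n_{j-1}}}{1-q^{n_j}}\\
&\qquad=\sum_{m_1\ge\dots\ge m_k\ge0}\frac{q^{m_1}}{1-bq^{m_1}}\prod_{j=1}^k\frac1{1-a_jq^{m_j}}.
\end{align*}
\end{corollary}

It is natural to ask whether still more parameters can be put into \eqref{Kq}, or whether quite different factors would do as well. To answer this, we replace every factor by an arbitrary sequence.

A \emph{first-order weight} $H$ is a pair of complex sequences $(\alpha_n(H),\beta_n(H))_{n\ge0}$. Given a sequence $v=(v_n)_{n\geq0}$, form the formal power series in $u_1,\dots,u_k$
\begin{equation}\label{Phi}
\Phi(u_1H_1,\dots,u_kH_k):=\sum_{0=n_0\le n_1\le\dots\le n_k}v_{n_k}\prod_{j=1}^k\frac{\prod_{i=n_{j-1}}^{n_j-1}u_j\beta_i(H_j)}{\prod_{i=n_{j-1}}^{n_j}\bigl(1-u_j\alpha_i(H_j)\bigr)}.
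\end{equation}
A \emph{dual family} consists of a sequence $v$, a set $\mathcal H$ of first-order weights and an involution $*$ of $\mathcal H$, such that
\begin{equation}\label{dual}
\Phi(u_1H_1,\dots,u_kH_k)=\Phi(u_kH_k^*,\dots,u_1H_1^*)
\end{equation}
for all $k\geq1$ and all $H_j\in\mathcal H$. We also require that no $\beta_n$ vanish on the whole of $\mathcal H$.

Let $I$ be the trivial weight $\alpha_n=1$, $\beta_n=0$. The \emph{number of parameters} of the family is $\dim\operatorname{span}(\mathcal H\cup\{I\})-1$. A \emph{rescaling} replaces $\beta_n$ by $\beta_nd_n/d_{n+1}$ and $v_n$ by $d_0d_nv_n$, for a sequence of nonzero numbers $d_n$. It merely multiplies \eqref{Phi} by $d_0^2$.

There are two standard dual families with three parameters $a,c,e$.
\begin{itemize}
\item \emph{The basic family.} Fix $q\ne0$, not a root of unity, $b\notin\{1,q^{-1},\dots\}$ and $\rho\in\mathbb C$. Let $*$ interchange $a$ and $c$, and let
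\begin{equation}\label{basic}
\alpha_n=cq^n+a\rho q^{-n},\quad \beta_n=a-eq^n+bcq^{2n},\quad v_n=\prod_{i=0}^{n-1}\frac{1-\rho q^{-i}}{1-bq^i}.
\end{equation}
\item \emph{The ordinary family.} Fix linearly independent polynomials $f,g$ of degree at most one, with $g(n)\ne0$ for all integers $n\ge0$. Let $*$ change the sign of $a$, and let
\begin{equation}\label{ordinary}
\alpha_n=-af(2n)-cnf(n),\quad\beta_n=ag(2n)+cng(n)+e,\quad v_n=\prod_{i=0}^{n-1}\frac{f(i)}{g(i)}.
\end{equation}
\end{itemize}
The basic family with $\rho=0$ is the case $N=\infty$, $t_1=\dots=t_k=q$ of Theorem \ref{thmmain}. The whole of that theorem will be deduced from the case $\rho=q^N$.

By Lemma \ref{exist} below, every dual family has a unique \emph{connector}. This is a symmetric matrix $(\Gamma(m,n))_{m,n\ge0}$ such that $\Gamma(n,0)=v_n$ and, for all $H\in\mathcal H$,
\begin{equation}\label{conn}
\alpha_m(H)\Gamma(m,n)+\beta_m(H)\Gamma(m+1,n)=\alpha_n(H^*)\Gamma(m,n)+\beta_n(H^*)\Gamma(m,n+1).
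\end{equation}
We call the family \emph{nondegenerate} if
\begin{enumerate}
\item[(i)] no entry of $\Gamma$ is zero,
\item[(ii)] no $2\times2$ minor of $\Gamma$ lying in two consecutive rows is zero, and
\item[(iii)] any three consecutive rows of $\Gamma$ are linearly independent.
\end{enumerate}
The basic family with $\rho=0$ is always nondegenerate. Some condition of this sort is needed: if $v_n=1$ for all $n$, then all weights with $\alpha_n+\beta_n=0$ give $\Phi=1$, and they form a trivial dual family with infinitely many parameters.

\begin{theorem}\label{thmconv}
A nondegenerate dual family has at most three parameters. If it has three, then after a rescaling its sequence $v$, the space $\operatorname{span}(\mathcal H\cup\{I\})$ and its involution, extended linearly with $I^*=I$, are those of a basic family or of an ordinary family.
\end{theorem}

Nothing hypergeometric is assumed here. The base $q$ itself is produced by the proof.

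We turn to partitions. Let $h_d$ be the complete homogeneous symmetric polynomial of degree $d$. For a partition $\pi$ with parts $\pi_1>\dots>\pi_r$, set $\pi_{r+1}=0$ and
\begin{equation*}
W(\pi):=\sum_{1\le i_1\le\dots\le i_k=r}\ \prod_{i=1}^{r}h_{\pi_i-\pi_{i+1}-1}\bigl(z,(c_j)_{j:\,i_j=i}\bigr).
\end{equation*}
The case $k=1$ of the next result is the general weighted partition identity of Dixit and Maji \cite[Theorem 2.3]{dm}.

\begin{theorem}\label{thmpart}
For $n\ge1$ and all $z,c_1,\dots,c_k\in\mathbb C$,
\begin{equation*}
\sum_{\pi\in\mathcal D(n)}(-1)^{\#(\pi)-1}z^{\#(\pi)}W(\pi)=\sum_{\pi\in\mathcal P(n)}z^{\#(\pi)}\sum_{k\ge j_1\ge\dots\ge j_{l(\pi)-1}\ge1}\ \prod_{i=1}^{l(\pi)-1}\bigl(c_{j_i}-\chi_i(\pi)\bigr).
\end{equation*}
\end{theorem}

We next recall Hirose's sums. Let $N$ be finite and $A=q^ND$. Let $w=w_1\cdots w_k$ be a word in the six letters $AB,AC,AD,BC,BD,CD$. It is \emph{admissible} if $A\notin w_1$ and $D\notin w_k$. Put
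\begin{align*}
A^{(j)}&=Aq^{\#\{h\le j:\,A\notin w_h\}},& B^{(j)}&=Bq^{\#\{h\le j:\,B\in w_h\}+\#\{h:\,w_h=CD\}},\\
D^{(j)}&=Dq^{-\#\{h\ge j:\,D\notin w_h\}},& C^{(j)}&=Cq^{\#\{h\le j:\,C\in w_h\}+\#\{h:\,w_h=BD\}}.
\end{align*}
These agree with the shifts in \cite{hirose} whenever the symbol occurs in $w_j$, which is the only case entering the following sum. Writing $w_j=U_jV_j$, define the rational function
\begin{equation*}
L(w):=\sum_{0\le n_1\le\dots\le n_k\le N}\ \prod_{j=1}^k\left(\frac{A}{A-U_j^{(j)}q^{n_j}}-\frac{A}{A-V_j^{(j)}q^{n_j}}\right).
\end{equation*}
Let $\tau(w)$ be obtained by reversing $w$ and interchanging $AB\leftrightarrow CD$ and $AC\leftrightarrow BD$. Hirose's conjecture arises from Theorem \ref{thmmain} when the parameters of neighbouring summations differ by suitable powers of $q$.

\begin{corollary}[Seki \cite{seki}]\label{corhirose}
For every admissible word $w$, we have $L(w)=L(\tau(w))$.
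\end{corollary}

Finally, Dixit and Maji asked in their concluding remarks for a simple representation of the function
\begin{equation*}
\sigma(c,d,q):=\sum_{n=0}^\infty\frac{(-cd)_n(1-cdq^{2n})q^{n(n+1)/2}}{(1-cq^n)(1-dq^n)(-q)_n}
\end{equation*}
of Banerjee and Dixit \cite{bd}. It turns out to be a value of \eqref{S}.

\begin{theorem}\label{thmsigma}
For $|d|<1$ and $c\notin\{1,q^{-1},\dots\}$,
\begin{equation*}
\sigma(c,d,q)=\sum_{n=0}^\infty\frac{(-q/d)_n\,d^n}{(1-cq^n)(-q)_n}.
\end{equation*}
\end{theorem}

Section \ref{prelim} contains the facts about connectors that we need. Theorem \ref{thmmain} and its first two corollaries are proved in Section \ref{proofs}, the converse in Section \ref{converse}, and the partition identity in Section \ref{weight}. Section \ref{app} treats Hirose's duality and $\sigma(c,d,q)$. Section \ref{cr} lists what remains open.

\section{Preliminary results}\label{prelim}
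We identify a first-order weight $H$ with the bidiagonal matrix having entries $H(n,n)=\alpha_n(H)$ and $H(n,n+1)=\beta_n(H)$. Then $I$ is the identity matrix, and \eqref{conn} says that $H\Gamma=\Gamma H^{*\mathsf T}$. Write $\langle M\rangle:=\sum_nM(0,n)v_n$. Inverting a bidiagonal matrix gives
\begin{equation}\label{resolvent}
\Phi(u_1H_1,\dots,u_kH_k)=\bigl\langle(I-u_1H_1)^{-1}\cdots(I-u_kH_k)^{-1}\bigr\rangle.
\end{equation}
Hence \eqref{dual} holds for all $k$ and all $H_j\in\mathcal H$ if and only if the same is true of
\begin{equation}\label{words}
\langle H_1\cdots H_k\rangle=\langle H_k^*\cdots H_1^*\rangle.
\end{equation}

\begin{lemma}\label{exist}
If $(v,\mathcal H,*)$ has a connector, then \eqref{dual} holds. Conversely, every dual family has exactly one connector.
\end{lemma}
\begin{proof}
A connector satisfies $H_1\cdots H_k\Gamma=\Gamma(H_k^*\cdots H_1^*)^{\mathsf T}$. The $(0,0)$ entry of this is \eqref{words}.

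Conversely, take a dual family, and extend $*$ to a linear anti-automorphism of the free algebra on $\mathcal H$. For $w$ in this algebra, let $R(w)$ be row $0$ of the matrix that $w$ represents. Choose $H_n\in\mathcal H$ with $\beta_n(H_n)\ne0$. The last nonzero entry of $R(H_0\cdots H_{n-1})$ is in position $n$, so $R$ maps onto the space of finitely supported rows.

By \eqref{words}, the bilinear form $\langle w_1w_2^*\rangle$ is symmetric. It depends on $w_1$ only through $R(w_1)$, and hence on $w_2$ only through $R(w_2)$. It therefore equals $R(w_1)\Gamma R(w_2)^{\mathsf T}$ for a symmetric matrix $\Gamma$. Taking $w_2=1$ gives $\Gamma(n,0)=v_n$. The relation $(w_1H)w_2^*=w_1(w_2H^*)^*$ gives \eqref{conn}.

For uniqueness, \eqref{conn} with $H=H_m$ determines row $m+1$ of $\Gamma$ from row $m$.
\end{proof}

\begin{lemma}\label{standard}
The basic and ordinary families are dual families with three parameters. Their connectors are $q^{mn}v_{m+n}$ and $v_{m+n}$ respectively. The basic family with $\rho=0$ is nondegenerate.
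\end{lemma}
\begin{proof}
Put $s=m+n$. For \eqref{basic},
\begin{align*}
\alpha_m(H)-\alpha_n(H^*)&=(cq^m-aq^n)(1-\rho q^{-s}),\\
q^n\beta_m(H)-q^m\beta_n(H^*)&=-(cq^m-aq^n)(1-bq^s).
\end{align*}
So \eqref{conn} follows from $(1-\rho q^{-s})v_s=(1-bq^s)v_{s+1}$. For \eqref{ordinary},
\begin{align*}
\alpha_m(H)-\alpha_n(H^*)&=-\bigl(2a+c(m-n)\bigr)f(s),\\
\beta_m(H)-\beta_n(H^*)&=\bigl(2a+c(m-n)\bigr)g(s).
\end{align*}
So \eqref{conn} follows from $f(s)v_s=g(s)v_{s+1}$. In both families, $H$ is a multiple of $I$ only if $a=c=e=0$, as one sees by comparing coefficients of powers of $q^n$ or of $n$.

If $\rho=0$, then $\Gamma(m,n)=q^{mn}/(b)_{m+n}\neq0$, and the ratios $\Gamma(m+1,n)/\Gamma(m,n)=q^n/(1-bq^{m+n})$ are distinct for distinct $n$. Up to nonzero column factors, rows $m$, $m+1$, $m+2$ are the values at $X=q^n$ of
\begin{equation*}
(1-bq^mX)(1-bq^{m+1}X),\qquad X(1-bq^{m+1}X),\qquad X^2.
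\end{equation*}
These polynomials are linearly independent.
\end{proof}

Up to factors depending on $m$ or $n$ alone, the kernel $q^{mn}v_{m+n}$ with $\rho=0$ is the $q$-connector of Seki and Yamamoto \cite{sy}. With $\rho=q^N$, it is the first difference of Seki's ${}_4\phi_3$ connector \cite[Lemma 2.2]{seki}. The point of Lemma \ref{standard} is that this one kernel serves a whole linear space of weights.

\section{Generalization of the identity of Dixit and Maji}\label{proofs}
Let $N$ be finite and $\lambda=(a,c,e,t)$. In this section, matrices have rows and columns indexed by $0,\dots,N$. Let $H_\lambda$ be the bidiagonal matrix given by \eqref{basic} with $\rho=q^N$. Let $K_\lambda$ be the upper triangular matrix \eqref{K}.

\begin{lemma}\label{poly}
Suppose that $a\ne0$ and that $c/a$ is not an integral power of $q$. Then there is a polynomial $P$ with $K_\lambda=P(H_\lambda)$ and $K_{\lambda^*}=P(H_{\lambda^*})$.
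\end{lemma}
\begin{proof}
For $m<n$ put $\ell=n-m$, $x=cq^m$ and $y=aq^{N-n}$. Then
\begin{equation*}
\alpha_m-\alpha_n=(1-q^\ell)(x-y)\ne0.
\end{equation*}
So we may choose $P$ with $P(\alpha_n)=K_\lambda(n,n)$ for $0\le n\le N$. An upper triangular matrix $M$ commutes with $H_\lambda$ exactly when
\begin{equation}\label{commute}
(\alpha_m-\alpha_n)M(m,n)=M(m,n-1)\beta_{n-1}-\beta_mM(m+1,n)\qquad(m<n).
\end{equation}
By induction on $n-m$, such a matrix is determined by its diagonal. To prove $K_\lambda=P(H_\lambda)$, it thus suffices to check \eqref{commute} for $M=K_\lambda$. All three terms then contain the factor
\begin{equation*}
\frac{(t)_{\ell-1}}{(q)_{\ell-1}}\,\frac{(txq^\ell,tyq^\ell)_\infty}{(x,y)_\infty}\,\beta_m\cdots\beta_{n-1}.
\end{equation*}
What remains is the elementary identity
\begin{equation*}
(x-y)(1-tq^{\ell-1})=(1-txq^{\ell-1})(1-y)-(1-tyq^{\ell-1})(1-x).
\end{equation*}
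Finally, replacing $\lambda$ by $\lambda^*$ reverses the diagonal of $H_\lambda$ and that of $K_\lambda$. Hence the same $P$ works for $\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
First let $N$ be finite. By continuity we may assume that each $\lambda_j$ satisfies the hypothesis of Lemma \ref{poly}. With $\rho=q^N$ in \eqref{basic}, we have
\begin{equation*}
v_n=\frac{(q)_N}{(q)_{N-n}(b)_n}\quad(n\le N),\qquad v_n=0\quad(n>N).
\end{equation*}
Thus $\Gamma(m,n)=q^{mn}v_{m+n}$ vanishes if $m$ or $n$ equals $N+1$. So Lemma \ref{standard} gives $H_\lambda\Gamma=\Gamma H_{\lambda^*}^{\mathsf T}$ for the truncated matrices as well. By Lemma \ref{poly},
\begin{equation}\label{transport}
K_\lambda\Gamma=\Gamma K_{\lambda^*}^{\mathsf T}.
\end{equation}
Applying this $k$ times gives $K_{\lambda_1}\cdots K_{\lambda_k}\Gamma=\Gamma(K_{\lambda_k^*}\cdots K_{\lambda_1^*})^{\mathsf T}$. The $(0,0)$ entry is \eqref{eqmain}.

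For $N=\infty$, choose $r<1$ larger than all $|a_j|$ and $|c_j|$. For each $\lambda=(a,c,e,t)$ among the $\lambda_j$ and $\lambda_j^*$,
\begin{equation*}
\prod_{i=m}^{n-1}|a-eq^i+bcq^{2i}|\le r^{n-m}\prod_{i=0}^\infty\left(1+\frac{|e|+|bc|}{r}|q|^i\right).
\end{equation*}
All other factors in \eqref{K} and \eqref{Z} are bounded uniformly in $m$, $n$ and $N$. So the summands on both sides of \eqref{eqmain} are $O(r^{n_k})$, uniformly in $N$. We may now let $N\to\infty$ by dominated convergence.
\end{proof}

\begin{remark}
Each entry of \eqref{transport} is an instance of the case $k=1$. Once the weights \eqref{K} are known, Theorem \ref{thmmain} can therefore also be obtained by repeated use of Sears' transformation. The proof above shows more: the matrices $K_{\lambda_j}$ and $K_{\lambda_j^*}$ may be replaced by $P_j(H_{\lambda_j})$ and $P_j(H_{\lambda_j^*})$ for arbitrary polynomials $P_j$.
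\end{remark}

\begin{proof}[Proof of Corollary \ref{cordm}]
Take $N=\infty$, $t_j=q$ and $e_j=b+a_jc_j$. This choice is symmetric in $a_j$ and $c_j$. Since $a-(b+ac)X+bcX^2=(a-bX)(1-cX)$, the weight \eqref{Kq} reduces to $(bq^m/a)_{n-m}a^{n-m}/(1-cq^n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corram}]
In Corollary \ref{cordm}, replace $b$ by $bq$, take every $c_j=q$, and divide by $1-b$. Raising all indices by one turns the original series into the required left-hand side. In the transformed series, with indices $0\le n_1\le\dots\le n_k$, the numerators multiply to $q^{n_k}(b)_{n_k}$, while the denominator contains $(b)_{n_k+1}$. Now put $m_j=n_{k+1-j}$.
\end{proof}

\section{The converse}\label{converse}
\begin{proof}[Proof of Theorem \ref{thmconv}]
Let $\Gamma$ be the connector. Let $\mathcal V$ be the vector space of all first-order weights $H$ for which \eqref{conn} holds with some first-order weight $H^*$. It contains $\mathcal H$ and $I$. Put
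\begin{equation*}
r_m(n):=\frac{\Gamma(m+1,n)}{\Gamma(m,n)},\qquad
\Delta(m,n):=\frac{r_m(n+1)}{r_m(n)}=\frac{\Gamma(m,n)\Gamma(m+1,n+1)}{\Gamma(m+1,n)\Gamma(m,n+1)}.
\end{equation*}
These are defined and nonzero by (i), and $\Delta$ is symmetric. By (ii), each function $r_m$ is injective. Equation \eqref{conn} becomes
\begin{equation}\label{ratio}
\alpha_m(H)+r_m(n)\beta_m(H)=\alpha_n(H^*)+r_n(m)\beta_n(H^*).
\end{equation}

\emph{Step 1: the bound.} Suppose that rows $m$ and $m+1$ of $H\in\mathcal V$ vanish. Since $r_n(m)\ne r_n(m+1)$, equation \eqref{ratio} gives $H^*=0$. Using \eqref{ratio} again with two values of $n$ gives $H=0$. Hence $H^*$ is determined by $H$, and for each $m$ the functionals $\alpha_m,\beta_m,\alpha_{m+1},\beta_{m+1}$ span the dual of $\mathcal V$. So $\dim\mathcal V\le4$, which is the first assertion.

From now on assume that there are three parameters. Then $\mathcal V=\operatorname{span}(\mathcal H\cup\{I\})$, and these four functionals form a basis.

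\emph{Step 2: a recurrence in $n$.} Fix $m$ and put $y_n=r_{m+2}(n)$. Write
\begin{equation}\label{expand}
\alpha_{m+2}+y\beta_{m+2}=A_0(y)\alpha_m+B_0(y)\beta_m+A_1(y)\alpha_{m+1}+B_1(y)\beta_{m+1}
\end{equation}
on $\mathcal V$, where $A_i,B_i$ are polynomials of degree at most one. Evaluation at $I$ gives $A_0+A_1=1$. Define $\theta_n$ by
\begin{equation}\label{theta}
r_n(m+2)=(1-\theta_n)r_n(m)+\theta_nr_n(m+1).
\end{equation}
By injectivity, $\theta_n\neq0,1$. The right-hand side of \eqref{ratio} is an affine function of $r_n(m)$, so
\begin{equation*}
\alpha_{m+2}+y_n\beta_{m+2}=(1-\theta_n)\bigl(\alpha_m+r_m(n)\beta_m\bigr)+\theta_n\bigl(\alpha_{m+1}+r_{m+1}(n)\beta_{m+1}\bigr).
\end{equation*}
Put $\phi_i=B_i/A_i$. Comparison with \eqref{expand} gives
\begin{equation*}
1-\theta_n=A_0(y_n),\quad\theta_n=A_1(y_n),\quad r_m(n)=\phi_0(y_n),\quad r_{m+1}(n)=\phi_1(y_n).
\end{equation*}
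In particular $\phi_0$ and $\phi_1$ are nonconstant, and so are M\"obius transformations.

Divide \eqref{theta} by $r_n(m)$ and use the symmetry of $\Delta$. For $(y,z)=(y_n,y_{n+1})$, this gives
\begin{equation}\label{curve}
\frac{\phi_0(z)\phi_1(z)}{\phi_0(y)\phi_1(y)}=A_0(y)+A_1(y)\frac{\phi_0(z)}{\phi_0(y)}.
\end{equation}
Clearing denominators, we get $F(y_n,y_{n+1})=0$, where
\begin{align*}
F(y,z):={}&A_1(y)B_0(z)B_1(z)-B_0(y)B_1(y)A_0(z)A_1(z)\\
&-A_1(y)B_1(y)B_0(z)A_1(z).
\end{align*}
The polynomial $F$ is not zero. Otherwise \eqref{curve} would hold with $y=y_0$ and $z=y_n$ for every $n$. This would express row $m+2$ of $\Gamma$ as a linear combination of rows $m$ and $m+1$, contrary to (iii).

Regard $F$ as a form of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$. Since $A_0+A_1=1$, we have $F(y,y)=0$. So $F=(y-z)G$, with $G\neq0$ of bidegree $(1,1)$. The $y_n$ are distinct, so $G(y_n,y_{n+1})=0$ for all $n$. A product $G_1(y)G_2(z)$ of linear forms vanishes at no more than two of these points. Hence $G$ is irreducible, and $G=0$ is the graph of a M\"obius transformation $\mu$ with $y_{n+1}=\mu(y_n)$.

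\emph{Step 3: zeros and poles.} By this factorization, for every $y\in\mathbb P^1$ the form $F(y,\cdot)$ is nonzero and has roots $y$ and $\mu(y)$. Likewise $F(\cdot,z)$ is nonzero and has roots $z$ and $\mu^{-1}(z)$.

If $y$ is the zero of $\phi_1$, then $F(y,\cdot)$ is a multiple of $B_0B_1$. So $\mu$ sends the zero of $\phi_1$ to the zero of $\phi_0$. If $z$ is the pole of $\phi_1$, then $F(\cdot,z)$ is a multiple of $A_1$, and as a quadratic form it has roots $z$ and $\infty$. So $\mu$ sends $\infty$, which is the pole of the coordinate $y=r_{m+2}$, to the pole of $\phi_1$.

We restate this in a coordinate independent of $m$. Put $x_n=r_0(n)$. By Step 2, there are M\"obius transformations $\psi_m$ and $\nu$ with
\begin{equation*}
r_m(n)=\psi_m(x_n),\qquad x_{n+1}=\nu(x_n).
\end{equation*}
Each $\mu$ above is $\nu$ written in another coordinate, since the two agree at infinitely many points. We have shown that $\psi_{m+1}$ and $\psi_m\circ\nu$ have the same zero for $m\ge0$ and the same pole for $m\ge1$. For $m\ge1$ they are therefore proportional, and so
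\begin{equation}\label{hankel}
\Delta(m+1,n)=\Delta(m,n+1).
\end{equation}
By the symmetry of $\Delta$, equation \eqref{hankel} holds also for $n\ge1$ and for $m=n=0$. Thus $\Delta(m,n)=\Delta(0,m+n)=x_{m+n+1}/x_{m+n}$ for all $m,n$.

\emph{Step 4: identification.} Put $\eta_s=x_0x_1\cdots x_{s-1}$. By Step 3, every adjacent $2\times2$ minor of the symmetric matrix $\Gamma(m,n)/\eta_{m+n}$ vanishes. Its entries are nonzero, so it has the form $d_md_n$. A rescaling multiplies the connector by just such a factor. It remains to identify $\eta_{m+n}$ up to factors of this form.

The orbit $(x_s)$ of $\nu$ is infinite. Hence $\nu$ is conjugate either to $x\mapsto x+1$, or to $x\mapsto qx$ with $q\neq0$ not a root of unity. In the first case $x_s=f(s)/g(s)$ with $f,g$ as in \eqref{ordinary}, and $\eta_{m+n}$ is the connector of an ordinary family. In the second case
\begin{equation*}
x_s=\frac{p_1+p_2q^s}{p_3+p_4q^s},\qquad p_1p_4\ne p_2p_3.
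\end{equation*}
Replacing $q$ by $1/q$ if necessary, we may assume that $p_2p_3\ne0$. Then $x_s=\kappa(q^s-\rho)/(1-bq^s)$ for some $\kappa\neq0$, $\rho$ and $b$. With $v_s$ as in \eqref{basic},
\begin{equation*}
\eta_{m+n}=\kappa^mq^{m(m-1)/2}\cdot\kappa^nq^{n(n-1)/2}\cdot q^{mn}v_{m+n}.
\end{equation*}

So after a rescaling, $\Gamma$ is the connector of a standard family. By Lemma \ref{standard}, that family together with $I$ spans a four-dimensional subspace of $\mathcal V$, hence all of $\mathcal V$. The connector determines $v$, and by Step 1 it determines $*$. This completes the proof.
\end{proof}

\section{Weighted partition identities}\label{weight}
\begin{proof}[Proof of Theorem \ref{thmpart}]
Let $|q|$ be small. In Corollary \ref{cordm}, take $a_j=0$ and $b=zq^2$, and replace $c_j$ by $c_jq$. Multiply by $zq/(1-zq)$ and raise all indices by one. This gives
\begin{align}\label{gf}
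&\sum_{r=1}^\infty\frac{(-1)^{r-1}z^rq^{r(r+1)/2}}{(zq)_r}\sum_{1\le i_1\le\dots\le i_k=r}\ \prod_{j=1}^k\frac1{1-c_jq^{i_j}}\nonumber\\
&\qquad=\sum_{1=m_0\le m_1\le\dots\le m_k}\frac{zq^{m_k}}{(zq)_{m_k}}\prod_{j=1}^k\ \prod_{i=m_{j-1}}^{m_j-1}(c_{k+1-j}-zq^i)\nonumber\\
&\qquad=\sum_{l=1}^\infty\frac{zq^l}{1-zq^l}\sum_{k\ge j_1\ge\dots\ge j_{l-1}\ge1}\ \prod_{i=1}^{l-1}\frac{c_{j_i}-zq^i}{1-zq^i}.
\end{align}
On the left, the denominators involving $q^i$ together contribute
\begin{equation*}
\sum_{d_i\ge0}h_{d_i}\bigl(z,(c_j)_{j:\,i_j=i}\bigr)q^{id_i}.
\end{equation*}
The exponent $\sum_{i=1}^ri(d_i+1)$ of $q$ is the size of the partition into $r$ distinct parts with $\pi_i-\pi_{i+1}=d_i+1$. So the left-hand side of \eqref{gf} generates the left-hand side of the theorem.

On the right, $l$ is the largest part. The multiplicity $\nu$ of a smaller part $i$ is recorded by
\begin{equation*}
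\frac{c-zq^i}{1-zq^i}=c+(c-1)\sum_{\nu=1}^\infty z^\nu q^{i\nu}.
\end{equation*}
Comparing coefficients of $q^n$ finishes the proof.
\end{proof}

\begin{example}
Let $k=2$ and $n=4$, and write $h_d=h_d(c_1,c_2)$. The contributions to the two sides are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\pi$&left-hand side&right-hand side\\
\hline
$4$&$zh_3+z^2h_2+z^3h_1+z^4$&$zh_3$\\
$3+1$&$-z^2(2z+c_1)$&$z^2(h_2-2c_1-c_2)$\\
$2+2$&&$z^2h_1$\\
$2+1+1$&&$z^3(h_1-2)$\\
$1+1+1+1$&&$z^4$\\
\hline
\end{tabular}
\end{center}
The two columns have the same sum.
\end{example}

\begin{remark}
Take $k=2$, $z=1$, $c_1=0$ and $c_2=1$. Then $W(\pi)=\#(\pi)s(\pi)$, and Theorem \ref{thmpart} gives
\begin{equation*}
\sum_{\pi\in\mathcal D(n)}(-1)^{\#(\pi)-1}\#(\pi)s(\pi)=\sum_{\pi}(-1)^{l(\pi)-s(\pi)}.
\end{equation*}
The last sum is over the partitions of $n$ in which every integer between $s(\pi)$ and $l(\pi)$ is a part. By conjugation, its generating function is
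\begin{equation*}
\sum_{n\ge1}\frac{(q)_{n-1}q^n}{1-q^n}=(q)_\infty\sum_{n\ge1}\mathrm{spt}(n)q^n.
\end{equation*}
Thus the formula of Andrews, Garvan and Liang \cite[Theorem 3.8]{agl} for the generating function of $\mathrm{spt}(n)$ is a special case of depth two.
\end{remark}

\section{Further applications}\label{app}
\subsection{Hirose's duality}
\begin{proof}[Proof of Corollary \ref{corhirose}]
The assertion is an identity of rational functions, homogeneous in $A,B,C,D$. So we may take $A=1$, $D=q^{-N}$, and $B,C$ generic. For $0\le j\le k$ put
\begin{gather*}
\gamma_j=\#\{h\le j:A\notin w_h\},\qquad\delta_j=\#\{h>j:D\notin w_h\},\\
c_j=q^{\gamma_j},\qquad a_j=q^{\delta_j},\qquad x_j=qB^{(j)},\qquad y_j=qC^{(j)}.
\end{gather*}
The ratios $c_j/c_{j-1}$, $x_j/x_{j-1}$, $y_j/y_{j-1}$ and $a_{j-1}/a_j$ equal $q$ when $A\notin w_j$, $B\in w_j$, $C\in w_j$ and $D\notin w_j$ respectively. Otherwise they equal $1$. Each letter contains exactly two symbols, so $b:=a_jx_jy_j/c_j$ does not depend on $j$.

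Put $\lambda_j=(a_j,c_j,a_j(x_j+y_j),q)$. Then
\begin{equation}\label{Kj}
K_{\lambda_j}(m,n)=a_j^{n-m}\,\frac{(x_jq^m,\,y_jq^m,\,c_jq^{n+1},\,a_jq^{N-m+1})_\infty}{(x_jq^n,\,y_jq^n,\,c_jq^m,\,a_jq^{N-n})_\infty}.
\end{equation}
Comparing exponents letter by letter, one finds that the numbers $(a,c,x,y)$ attached to $\tau(w)$ at the index $k-j$ are
\begin{equation}\label{taudata}
(c_j,\ a_j,\ a_jx_j/c_j,\ a_jy_j/c_j).
\end{equation}
Hence $\tau(w)$ has the same $b$, and its sequence of quadruples is $\lambda_k^*,\dots,\lambda_0^*$.

We have $c_0=a_k=1$. By admissibility, all other $a_j$ and $c_j$ are positive powers of $q$. Apply Theorem \ref{thmmain} to $\lambda_0,\dots,\lambda_k$, treating the two entries $c_0$ and $a_k$ as variables. Multiply by $(1-c_0)(1-a_k)$ and let both variables tend to $1$. By \eqref{Kq}, only the terms whose last index is $N$ survive on either side. By \eqref{Kj}, the left-hand side tends to
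\begin{equation}\label{limit}
\frac{(q)_N(a_0q^{N+1},c_kq^{N+1})_\infty}{(b)_N(q)_\infty^2}\,E(w)\sum_{0\le n_1\le\dots\le n_k\le N}\ \prod_{j=1}^k\omega_j(n_j),
\end{equation}
where
\begin{align*}
E(w)&=\frac{(x_0,y_0)_\infty}{(x_kq^N,y_kq^N)_\infty},\\
\omega_j(n)&=\Bigl(\frac{a_{j-1}}{a_j}\Bigr)^n\frac{(c_{j-1}q^{n+1},\,x_jq^n,\,y_jq^n,\,a_jq^{N-n+1})_\infty}{(c_jq^n,\,x_{j-1}q^n,\,y_{j-1}q^n,\,a_{j-1}q^{N-n})_\infty}.
\end{align*}
The right-hand side tends to the same expression for $\tau(w)$. The first factor of \eqref{limit} is common to the two.

The four quotients in $\omega_j(n)$ are the reciprocals of
\begin{equation*}
1-c_jq^n,\qquad1-x_{j-1}q^n,\qquad1-y_{j-1}q^n,\qquad1-a_jq^{N-n}
\end{equation*}
when $A$, $B$, $C$, $D$ respectively occur in $w_j$, and are $1$ otherwise. In these four cases we have $A^{(j)}=c_j$, $B^{(j)}=x_{j-1}$, $C^{(j)}=y_{j-1}$ and $D^{(j)}=q^{-N}/a_j$. It follows that the $j$th factor in the summand of $L(w)$ is $\epsilon_j\omega_j(n_j)$, with $\epsilon_j$ as in the table. The last column, obtained from \eqref{taudata}, gives the corresponding constant $\epsilon_j'$ for the letter of $\tau(w)$ in position $k+1-j$.
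\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$w_j$&$\epsilon_j$&$\epsilon_j'$\\
\hline
$AB$&$c_j-x_{j-1}$&$1-a_jy_jq^N$\\
$AC$&$c_j-y_{j-1}$&$1-a_jx_jq^N$\\
$AD$&$1-a_jc_jq^N$&$1-a_jc_jq^N$\\
$BC$&$x_{j-1}-y_{j-1}$&$a_j(x_j-y_j)/c_j$\\
$BD$&$1-a_jx_{j-1}q^N$&$a_j(1-y_j/c_j)$\\
$CD$&$1-a_jy_{j-1}q^N$&$a_j(1-x_j/c_j)$\\
\hline
\end{tabular}
\end{center}
We have thus shown that
\begin{equation}\label{almost}
\frac{E(w)L(w)}{\epsilon_1\cdots\epsilon_k}=\frac{E(\tau(w))L(\tau(w))}{\epsilon_1'\cdots\epsilon_k'}.
\end{equation}
Now put
\begin{equation*}
\Omega_j=q^{\gamma_j\delta_j}(x_j/c_j,\ y_j/c_j,\ a_jx_jq^N,\ a_jy_jq^N)_\infty.
\end{equation*}
In each row of the table, $\epsilon_j/\epsilon_j'=\Omega_{j-1}/\Omega_j$. So $\prod_j\epsilon_j/\epsilon_j'=\Omega_0/\Omega_k$, and this equals $E(w)/E(\tau(w))$ by \eqref{taudata}. Hence \eqref{almost} reduces to $L(w)=L(\tau(w))$.
\end{proof}

\subsection{The function $\sigma(c,d,q)$}
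We use the expansion \eqref{watson} below. It is a limiting case of Watson's transformation \cite[(III.18)]{gr}, but a direct proof is short.

\begin{proof}[Proof of Theorem \ref{thmsigma}]
Let $|a|<1$ and $b,c\notin\{1,q^{-1},\dots\}$. Pair the $n$th term of $S(a,b,c)$ with the $(n-1)$st term of $S(aq,bq,cq)$. Since $(a-bq^{n-1})-(acq-b)q^{n-1}=a(1-cq^n)$, we get
\begin{equation*}
S(a,b,c)-\frac{acq-b}{1-b}S(aq,bq,cq)=\frac1{1-c}+\sum_{n=1}^\infty\frac{(b/a)_{n-1}a^n}{(b)_n}.
\end{equation*}
With $T_n=(b/a)_na^n/(b)_n$, the last summand is $\frac a{1-a}(T_{n-1}-T_n)$, and $T_n\to0$. So the right-hand side equals
\begin{equation*}
\frac1{1-c}+\frac a{1-a}=\frac{1-ac}{(1-a)(1-c)}.
\end{equation*}
Iterate this relation. Since $S(aq^n,bq^n,cq^n)$ is bounded, the remainder tends to zero, and we obtain
\begin{equation}\label{watson}
S(a,b,c)=\sum_{n=0}^\infty\frac{(acq/b)_n(1-acq^{2n})(-b)^nq^{n(n-1)/2}}{(1-aq^n)(1-cq^n)(b)_n}.
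\end{equation}
Now take $a=d$ and $b=-q$.
\end{proof}

\section{Concluding remarks}\label{cr}
Theorem \ref{thmconv} shows that the case $t_j=q$ of Theorem \ref{thmmain} has the largest possible number of parameters among nondegenerate identities of the form \eqref{dual}. We have not classified the degenerate dual families. Nor does the theorem cover weights that are not of first order, or whose parameters are tied to their position in the sum. Weights of the last kind are to be expected in an elliptic extension, a direction pointed out in \cite{dp} and not pursued here.

Our proof of Theorem \ref{thmpart} is analytic. Both of its sides are polynomials in $z,c_1,\dots,c_k$ with integer coefficients, and it would be of interest to prove it by a sign-reversing involution.

\end{document}
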